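\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A tight second selection lemma for point sets of bounded precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent in the second selection lemma for point sets
of bounded precision, in every dimension $d\ge2$. Given $\alpha n^{d+1}$
simplices spanned by $n$ points of $\Z^d$ with $B$-bit coordinates, we
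show that some point is interior to at least
$\alpha^{\lceil d/2\rceil+1}n^{d+1}/B^{O(1)}$ of them. The same holds for
real points, with $B$ replaced by the logarithm of the spread of the
altitudes of the simplices. For unrestricted point sets the optimal
exponent was recently shown to be $d+1$ \cite{sharp}. Our result roughly
halves this exponent, and shows that the sets attaining it need
coordinates that are exponential in a power of $1/\alpha$. In the plane,
we find a point in $\Omega(t^2/(n^3B^4))$ of any $t$ triangles.
The main idea is to classify the simplices by the barycentric coordinates
of one fixed direction. Within a class, a point that depends on only half
of the vertices of a simplex remains inside the simplex while these
vertices are exchanged. We close with a construction, based on linear
equations in multiplicative groups, which shows that the exponent
$\lceil d/2\rceil+1$ is optimal even for polynomially bounded coordinates.
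\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a set $P$ of $n$ points in $\R^d$, $d\ge2$, and a family $\tT$ of
$d$-simplices with vertices in $P$, the \emph{density} of $\tT$ is
$\alpha=|\tT|/n^{d+1}$, and its \emph{depth} is the largest number of its
members that have a common interior point. The \emph{second selection
lemma} asserts that the depth is $\Omega(\alpha^s n^{d+1})$, for an
exponent $s$ that depends only on $d$. The lemma is a basic tool of
combinatorial geometry. It gave the first nontrivial bounds on the number
of halving hyperplanes in dimensions three and higher, and it yields weak
$\varepsilon$-nets for convex sets (see \cite{abfk,bfl,rubin} and the
references therein).

Here we are concerned with the best exponent $s$ for points whose
coordinates can be written down with a moderate number of bits. The search
for the best exponent goes back more than 35 years. The case where $\tT$
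consists of all simplices is due to Boros and F\"uredi \cite{bf} in the
plane, and to B\'ar\'any \cite{barany} in general. B\'ar\'any, F\"uredi and
Lov\'asz \cite{bfl} treated sparse families in the plane. Aronov et
al.~\cite{acegsw} lowered the planar exponent to $3$, up to logarithmic
factors, which were later reduced by Eppstein \cite{eppstein} and by
Nivasch and Sharir \cite{ns}. Eppstein also gave planar families of depth
$O(\alpha^2n^3)$, and Bukh, Matou\v sek and Nivasch \cite{bmn} improved
this by a factor of $\log(1/\alpha)$. In higher dimensions, Alon,
B\'ar\'any, F\"uredi and Kleitman \cite{abfk} obtained the exponent
$(4d+1)^{d+1}$. Three decades later Rubin \cite{rubin} brought it down to
$d^5+o(d^5)$.

A very recent paper \cite{sharp} shows that, for arbitrary real point
sets, the optimal exponent is $d+1$. In particular, the planar bound
$\alpha^2n^3$ suggested by Eppstein's examples is false in general. This
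does not tell us what happens for point sets of bounded precision, such as
subsets of a grid of polynomial size. To the best of our knowledge, no
exponent below $d+1$ was known for such sets, for any $d\ge2$.

\emph{Our contribution.} We show that at bounded precision the optimal
exponent is exactly
\[
  \lceil d/2\rceil+1 .
\]
More precisely, let $L$ be one plus the binary logarithm of the ratio
between the largest and the smallest altitude of the simplices in $\tT$.
For integer points with $B$-bit coordinates we have $L=O(B)$. We prove that
\begin{equation}\label{equ:main}
  \depth(\tT)=\Omega\Bigl(\bigl(\alpha/L^{d}\bigr)^{\lceil d/2\rceil+1}\,n^{d+1}\Bigr),
\end{equation}
and that the exponent of $\alpha$ cannot be lowered, whatever power of $L$
is allowed. For $t$ triangles on a planar grid of polynomial size, the
depth is $\Omega(t^2/(n^3\log^4n))$. The proof is organized as follows.
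\begin{enumerate}[1.]
\item Write a fixed direction as a combination of the vertices of each
  simplex, and sort the simplices into $O(L^d)$ types according to the
  signs and approximate sizes of the coefficients
  (Section~\ref{sec:types}).
\item Attach to each simplex an auxiliary point, which depends only on
  the type and on the vertices in the smaller sign class. There are at
  most $\lceil d/2\rceil$ such vertices (Section~\ref{sec:types}).
\item Show that the auxiliary point stays inside the simplex under a few
  vertex exchanges that preserve the type (Section~\ref{sec:exchange}).
\item Count the simplices reached by such exchanges, which gives
  \eqref{equ:main} (Section~\ref{sec:lb}).
\item Describe integer point sets for which the exponent is attained
  (Section~\ref{sec:tight}).
\end{enumerate}
The idea of passing to the smaller sign class of a generic direction is
borrowed from proofs of the Upper Bound Theorem for polytopes
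\cite{mcmullen,seidel}. Steps 1--4 are elementary and independent of the
earlier selection lemmas. Step 5 uses a theorem of Evertse, Schlickewei
and Schmidt \cite{ess}.

We also obtain the optimal exponent, at bounded precision, for the number
of points needed to pierce most simplices of a point set. For integer
points, we improve the bound of Dey and Edelsbrunner \cite{de} on stabbing
triangles in $\R^3$ by a line. By \cite{sharp}, some dependence on $L$ in
\eqref{equ:main} is unavoidable. We do not determine the optimal power of
$L$.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $d\ge2$ is fixed and $k:=\lceil d/2\rceil$. The constants
hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$, unless
otherwise stated. A \emph{$j$-simplex} is the convex hull of $j+1$
affinely independent points. A point set is in \emph{general position} if
any $d+1$ or fewer of its points are affinely independent. Our lower
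bounds do not require general position.

We order the vertices of each $d$-simplex once and for all, and identify
the simplex with the tuple $T=(v_0,\ldots,v_d)$. The \emph{altitude}
$a_i(T)$ is the distance from $v_i$ to the affine hull of the other
vertices. The \emph{precision} of a nonempty family $\tT$ is
\[
  L(\tT):=1+\log_2\frac{\max_{T,i}a_i(T)}{\min_{T,i}a_i(T)},
\]
where $T$ ranges over $\tT$ and $0\le i\le d$.

\begin{lemma}\label{lem:integer}
If all vertices of $\tT$ lie in $\Z^d\cap[-U,U]^d$, $U\ge2$, then
$L(\tT)=O(\log U)$.
\end{lemma}
\begin{proof}
Every edge, and hence every altitude, has length at most $2\sqrt d\,U$.
The cross product of the $d-1$ edge vectors at a vertex of a facet is a
nonzero integer normal $\nu$ of that facet. By Hadamard's inequality,
$\|\nu\|\le(2\sqrt d\,U)^{d-1}$. The corresponding altitude is a positive
integer divided by $\|\nu\|$. The ratio of any two altitudes is therefore
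at most $(2\sqrt d\,U)^d$.
\end{proof}

\subsection{Homogeneous vectors and the coordinates of a direction}
\label{ssec:direction}

For a point $v\in\R^d$ we write $\hat v:=(1,v)\in\R^{d+1}$. If
$T=(v_0,\ldots,v_d)$ is a $d$-simplex, then $\hat v_0,\ldots,\hat v_d$ is a
basis of $\R^{d+1}$. The coordinates $b_0(x),\ldots,b_d(x)$ of $\hat x$ in
this basis are the barycentric coordinates of $x$, and $x$ is interior to
$T$ if and only if they are all positive. Each $b_i$ is an affine function
whose gradient has length $1/a_i(T)$.

For a direction $u\in\R^d$ we set
$\lambda_i(T):=\langle\nabla b_i,u\rangle$. Subtracting the expansion of
$(1,x)$ from that of $(1,x+u)$, we get:
\begin{equation}\label{equ:lambda}
  (0,u)=\sum_{i=0}^d\lambda_i(T)\,\hat v_i,
  \qquad\text{and in particular}\qquad \sum_{i=0}^d\lambda_i(T)=0 .
\end{equation}

\begin{lemma}\label{lem:direction}
For every family $\tT$ there is a direction $u$ such that at least half of
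the simplices $T\in\tT$ satisfy
\begin{equation}\label{equ:good}
  \frac{1}{2(d+1)\sqrt d\;a_i(T)}\le|\lambda_i(T)|\le\frac{\sqrt d}{a_i(T)},
  \qquad 0\le i\le d .
\end{equation}
\end{lemma}
\begin{proof}
Choose $u$ uniformly at random in $[-1,1]^d$. The upper bound always
holds. Any nonzero vector $g$ has a coordinate of absolute value at least
$\|g\|/\sqrt d$. Conditioning on the other coordinates of $u$, we see that
$|\langle g,u\rangle|<\gamma\|g\|/\sqrt d$ has probability at most
$\gamma$. We apply this with $\gamma=\frac1{2(d+1)}$ to the $d+1$ gradients
of a simplex. Each simplex then satisfies \eqref{equ:good} with
probability at least $\frac12$, and the claim follows by averaging.
\end{proof}

\section{\texorpdfstring{The construction of the auxiliary point $q(T)$}{The construction of the auxiliary point}}
\label{sec:types}

We first pass to a subfamily in which the numbers $\lambda_i(T)$ are nearly
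independent of $T$. Set
\[
  \eta:=\frac1{2k+2}.
\]

\begin{definition}\label{def:uniform}
Let $u\in\R^d$, let $I\subset\{0,\ldots,d\}$ with $1\le|I|\le k$, and let
$c=(c_0,\ldots,c_d)$ be a vector of positive numbers. Put $\sigma_i:=1$
for $i\in I$ and $\sigma_i:=-1$ for $i\notin I$. A simplex
$T=(v_0,\ldots,v_d)$ has \emph{type} $(u,I,c)$ if
\begin{equation}\label{equ:type}
  (0,u)=\sum_{i=0}^d\sigma_i\,\theta_i\,c_i\hat v_i
  \qquad\text{for some }\theta_0,\ldots,\theta_d\in[1,1+\eta).
\end{equation}
The \emph{$T$-coordinates} of a vector in $\R^{d+1}$ are then its
coordinates in the basis $c_0\hat v_0,\ldots,c_d\hat v_d$.
\end{definition}

\begin{lemma}\label{lem:types}
Every nonempty family $\tT$ of precision $L$ contains
$\Omega(|\tT|/L^d)$ simplices of a common type.
\end{lemma}
\begin{proof}
Take $u$ from Lemma~\ref{lem:direction}, and keep the simplices that
satisfy \eqref{equ:good}. For each of them, record the signs of the
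$\lambda_i(T)$ and the integers
\[
  j_i:=\bigl\lfloor\log_{1+\eta}|\lambda_i(T)|\bigr\rfloor,\qquad0\le i\le d.
\]
By \eqref{equ:good}, all these integers lie in a common interval of length
$O(L)$. Since the $\lambda_i(T)$ sum to zero, the largest of their absolute
values is at most $d$ times the second largest. Hence the largest $j_i$ is
determined by the others up to $O(1)$ choices, and there are $O(L^d)$
possible records.

Consider the most frequent record. Both signs occur in it, again because
the $\lambda_i(T)$ sum to zero. Replacing $u$ by $-u$ if necessary, we may
assume that the set $I$ of indices with positive sign has at most
$\lfloor\frac{d+1}2\rfloor=k$ elements. The simplices with this record have
type $(u,I,c)$, where $c_i:=(1+\eta)^{j_i}$.
\end{proof}

For a simplex $T$ of type $(u,I,c)$ we define
\begin{equation}\label{equ:q}
  Q(T):=\sum_{i\in I}c_i\hat v_i-\tfrac12(0,u),
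  \qquad
  q(T):=\frac{\sum_{i\in I}c_iv_i-\frac12u}{\sum_{i\in I}c_i}.
\end{equation}
Thus $Q(T)$ is a positive multiple of $(1,q(T))$. Once the type is fixed,
$q(T)$ depends only on the vertices $v_i$ with $i\in I$. The next lemma
shows that it is nevertheless close to the center of $T$, when measured in
$T$-coordinates.

\begin{lemma}\label{lem:center}
Every $T$-coordinate of $Q(T)$ differs from $\frac12$ by at most
$\frac\eta2$.
\end{lemma}
\begin{proof}
Substitute \eqref{equ:type} in \eqref{equ:q}. The $i$-th coordinate is
$1-\theta_i/2$ for $i\in I$, and $\theta_i/2$ for $i\notin I$.
\end{proof}

\section{The exchange relation}
\label{sec:exchange}

We call two simplices \emph{$m$-neighbors} if their tuples agree in all
positions other than $m$. In particular, a simplex is an $m$-neighbor of
itself. The following lemma says that neighbors of the same type define
nearly the same coordinates.

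\begin{lemma}[Exchange relation]\label{lem:exchange}
Let $T$ and $T'$ be $m$-neighbors of the same type. If a vector has
$T$-coordinates $x_0,\ldots,x_d$ and $T'$-coordinates $x'_0,\ldots,x'_d$,
then
\[
  |x'_i-x_i|\le\eta\,|x_m|,\qquad0\le i\le d .
\]
\end{lemma}
\begin{proof}
Write $w_i:=c_i\hat v_i$, and use primes for the quantities that belong to
$T'$. Then $w'_i=w_i$ for $i\ne m$. Equating the expansions
\eqref{equ:type} for $T$ and $T'$, and solving for $w_m$, we get:
\[
  w_m=\frac{\theta'_m}{\theta_m}\,w'_m
  +\sum_{i\ne m}\sigma_m\sigma_i\,\frac{\theta'_i-\theta_i}{\theta_m}\,w_i .
\]
Substituting this in $\sum_ix_iw_i$ gives
\[
  x'_i-x_i=\sigma_m\sigma_i\,\frac{\theta'_i-\theta_i}{\theta_m}\,x_m
\]
for every $i$, including $i=m$. The claim follows, since
$|\theta'_i-\theta_i|\le\eta$ and $\theta_m\ge1$.
\end{proof}

\begin{corollary}\label{cor:walk}
Let $T_0,\ldots,T_\ell$, $\ell\le k$, be simplices of the same type such
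that any two consecutive ones are neighbors. Then $q(T_0)$ is interior to
$T_\ell$.
\end{corollary}
\begin{proof}
We claim that every $T_j$-coordinate of $Q(T_0)$ differs from $\frac12$ by
at most $(j+\frac12)\eta$. For $j=0$ this is Lemma~\ref{lem:center}. As
$(k+\frac12)\eta<\frac12$, the claim for $j$ puts all $T_j$-coordinates in
$(0,1)$, and Lemma~\ref{lem:exchange} then gives the claim for $j+1$. In
particular, all $T_\ell$-coordinates of $Q(T_0)$ are positive.
\end{proof}

\section{Lower bounds}
\label{sec:lb}

\subsection{The lower bound on the depth}

To apply Corollary~\ref{cor:walk} we need many exchanges to be available
at every step. This is arranged by the usual deletion argument.

\begin{lemma}\label{lem:prune}
Let $\tT_1$ be a nonempty set of $(d+1)$-tuples from a set of $n$ points,
let $I$ be a set of $\ell\le k$ positions, and put
$\beta:=|\tT_1|/((k+2)n^{d+1})$. There is a nonempty
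$\tT_2\subseteq\tT_1$ such that, for every $T\in\tT_2$:
\begin{enumerate}[(i)]
\item at least $\beta n^{d+1-\ell}$ members of $\tT_2$ agree with $T$ in
  all positions of $I$, and
\item for every $m\in I$, at least $\beta n$ members of $\tT_2$ are
  $m$-neighbors of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Agreement on $I$ is an equivalence relation with at most $n^\ell$ classes.
For each $m\in I$, being $m$-neighbors is an equivalence relation with at
most $n^d$ classes. As long as some nonempty class has fewer remaining
members than required in (i) or (ii), delete all its members. Each class
is emptied at most once, so each of the $\ell+1$ relations accounts for at
most $\beta n^{d+1}$ deletions. Since $(\ell+1)\beta n^{d+1}<|\tT_1|$, some
tuples survive.
\end{proof}

We can now state and prove the selection lemma.

\begin{theorem}\label{thm:lb}
Let $\tT$ be a nonempty family of $\alpha n^{d+1}$ $d$-simplices spanned by
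$n$ points in $\R^d$, and let $L$ be its precision. Then
\[
  \depth(\tT)=\Omega\Bigl(\bigl(\alpha/L^d\bigr)^{\lceil d/2\rceil+1}\,n^{d+1}\Bigr).
\]
If the points lie in $\Z^d\cap[-U,U]^d$, $U\ge2$, the same holds with
$\log U$ in place of $L$.
\end{theorem}
\begin{proof}
Let $\tT_1$ be the subfamily given by Lemma~\ref{lem:types}, let $(u,I,c)$
be its type, and write $I=\{m_1,\ldots,m_\ell\}$. Apply
Lemma~\ref{lem:prune} to get $\tT_2$. Here $\beta=\Omega(\alpha/L^d)$ and
$\beta<1$. Fix any $T^\star\in\tT_2$, and consider all sequences
$T_0,\ldots,T_\ell$ in $\tT_2$ such that:
\begin{itemize}
\item $T_0$ agrees with $T^\star$ in all positions of $I$, and
\item $T_j$ is an $m_j$-neighbor of $T_{j-1}$, for $1\le j\le\ell$.
\end{itemize}
By Lemma~\ref{lem:prune}, the number of these sequences is at least
\[
  \beta n^{d+1-\ell}\,(\beta n)^\ell=\beta^{\ell+1}n^{d+1}\ge\beta^{k+1}n^{d+1}.
\]
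The last term determines the sequence. Indeed, $T_j$ agrees with $T^\star$
in the positions $m_{j+1},\ldots,m_\ell$, and with $T_\ell$ in all other
positions. Hence we obtain at least $\beta^{k+1}n^{d+1}$ distinct
simplices $T_\ell$.

By \eqref{equ:q} we have $q(T_0)=q(T^\star)$ for every sequence, and by
Corollary~\ref{cor:walk} this point is interior to $T_\ell$. This proves
the first claim. The second follows from Lemma~\ref{lem:integer}.
\end{proof}

Read in the other direction, Theorem~\ref{thm:lb} says that a family of
depth at most $\alpha^{k+1+\delta}n^{d+1}$, $\delta>0$, has precision
$\Omega(\alpha^{-\delta/(d(k+1))})$. Thus every integer realization of a
family of depth $O(\alpha^{d+1}n^{d+1})$ has a coordinate that is
exponential in a power of $1/\alpha$.

\subsection{Piercing sets and stabbing lines}

For unrestricted point sets, piercing all but a $\gamma$-fraction of the
spanned simplices takes $\Theta(\gamma^{-d})$ points in the worst case
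\cite[Corollary~4.2]{sharp}. At bounded precision the exponent drops to
$\lceil d/2\rceil$.

\begin{corollary}\label{cor:pierce}
Let $P\subseteq\Z^d\cap[-U,U]^d$, $U\ge2$, have $n$ points, and let
$0<\gamma<1$. There is a set of $O(\gamma^{-k}(\log U)^{d(k+1)})$ points
that meets the interiors of all but at most $\gamma n^{d+1}$ of the
$d$-simplices spanned by $P$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lb} repeatedly to the simplices not yet pierced.
While their density lies in $(a,2a]$, each new point lowers it by
$\Omega(a^{k+1}(\log U)^{-d(k+1)})$. This stage therefore uses
$O(a^{-k}(\log U)^{d(k+1)})$ points. Now sum over
$a=\gamma,2\gamma,4\gamma,\ldots$, with $a<1$.
\end{proof}

Dey and Edelsbrunner \cite{de} showed that, among $t\ge2n^2$ triangles on
$n$ points in $\R^3$, some $\Omega(t^3/n^6)$ are stabbed by one line. For
integer points, the case $d=3$ of the next corollary gives
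$\Omega(t^2/(n^3\log^4U))$.

\begin{corollary}\label{cor:lines}
Let $d\ge3$, and consider $\alpha n^d$ simplices of dimension $d-1$
spanned by $n$ points of $\Z^d\cap[-U,U]^d$, $U\ge2$. Some line crosses the
relative interiors of
\[
  \Omega\Bigl(\bigl(\alpha/(\log U)^{d-1}\bigr)^{\lfloor d/2\rfloor+1}\,n^d\Bigr)
\]
of them.
\end{corollary}
\begin{proof}
As in Lemma~\ref{lem:integer}, each simplex has a nonzero integer normal
with entries of absolute value at most $H:=\lceil(2\sqrt d\,U)^{d-1}\rceil$.
Let $K:=H+1$. The vector $w:=(1,K,\ldots,K^{d-1})$ is orthogonal to none of
these normals. Since $K>2U$, it is also parallel to no difference of two
of the points. The projection
$x\mapsto(x_2-Kx_1,\ldots,x_d-K^{d-1}x_1)$ along $w$ therefore maps the
family to $\alpha n^d$ distinct full-dimensional simplices on $n$ points
of $\Z^{d-1}$, with coordinates bounded by $U^{O(1)}$. Apply
Theorem~\ref{thm:lb} in dimension $d-1$, and take the preimage of the
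resulting point.
\end{proof}

\section{Tight bound construction}
\label{sec:tight}

It remains to show that the exponent in Theorem~\ref{thm:lb} cannot be
lowered. We first give the plan. We work in dimension $2k-1$, and place
points on a cycle of $2k$ edges of the standard simplex. By the Menelaus
relation, $2k$ points, one on each edge, lie in a hyperplane exactly when
the product of their division ratios is $1$. We take the ratios from a set
with much multiplicative structure, so that this happens often. We then
replace each point by a tiny cluster on the same edge, so that each
degenerate tuple becomes a block of very flat simplices.

Two cases arise in bounding the depth. A point near the boundary of the
standard simplex lies in few simplices of each block
(Lemma~\ref{lem:boundary}). A point away from the boundary meets few
blocks, because these correspond to solutions of one linear equation in a
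multiplicative group (Lemma~\ref{lem:interior}). Even dimensions are
obtained by taking pyramids, and a final rounding produces integer points
in general position.

Until that rounding, points are labeled and may coincide. A ``simplex'' is
then the closed convex hull of a set of labeled points, which may be
affinely dependent.

\subsection{The point set and the blocks}

Let $D:=2k$, and let $e_1,\ldots,e_D$ be the standard basis of $\R^D$,
with indices taken modulo $D$. We identify the hyperplane
$x_1+\cdots+x_D=1$ with $\R^{D-1}$ by dropping the last coordinate. Let
$h,r\ge2$ be integers, let $p_1,\ldots,p_r$ be the first $r$ primes, and
set:
\[
  \Gamma:=\{p_1^{a_1}\cdots p_r^{a_r}\mid a_1,\ldots,a_r\in\{0,\ldots,h-1\}\},
  \qquad R:=\{z/z'\mid z,z'\in\Gamma\}.
\]
We write $m:=|\Gamma|=h^r$, $M:=|R|=(2h-1)^r$ and $Z:=\max\Gamma$. Notice
that $m\le M\le2^rm$. Choose an integer $N\ge m^{D-1}$, and put
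\begin{equation}\label{equ:params}
  \epsilon:=\frac1{7D^2NZ},\qquad
  \tau:=\frac{\epsilon}{2\,D!\,NZ^D},\qquad
  W:=\{1+j\tau\mid j=0,\ldots,N-1\}.
\end{equation}
In particular $DN\tau\le1$ and $W\subset[1,2]$. Our points are
\[
  p(i,\rho,w):=\frac{e_i+\rho w\,e_{i+1}}{1+\rho w},
  \qquad1\le i\le D,\quad\rho\in R,\quad w\in W .
\]
For each $z=(z_1,\ldots,z_D)\in\Gamma^D$ with $z_1=1$, the \emph{block}
$\bB_z$ consists of the $N^D$ simplices
\[
  T(z,w):=\operatorname{conv}\{p(i,z_i/z_{i+1},w_i)\mid1\le i\le D\},
  \qquad w=(w_1,\ldots,w_D)\in W^D .
\]
The labels of the vertices determine both $z$ and $w$. The numbers of
points and of simplices are therefore
\begin{equation}\label{equ:counts}
  n_0=DMN\qquad\text{and}\qquad t_0=m^{D-1}N^D .
\end{equation}

Suppose that $x\in T(z,w)$. Then
$x=\sum_i\lambda_i\bigl(e_i+(z_i/z_{i+1})w_ie_{i+1}\bigr)$ for some
$\lambda_i\ge0$. Setting $\mu_i:=z_i\lambda_i\ge0$, we obtain:
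\begin{equation}\label{equ:cycle}
  z_{i+1}x_{i+1}=\mu_{i+1}+w_i\mu_i,\qquad1\le i\le D .
\end{equation}
We sum these relations, and use $\sum_ix_i=1$, $1\le z_i\le Z$ and
$1\le w_i\le2$, to get:
\begin{equation}\label{equ:musum}
  \tfrac13\le\mu_1+\cdots+\mu_D\le Z .
\end{equation}

\subsection{Bounding the depth}

In the next two lemmas, $x$ is a point of the standard simplex. Any other
point lies in none of our simplices.

\begin{lemma}\label{lem:boundary}
If $x_a<\epsilon$ for some $a$, then $x$ lies in at most $DN^{D-1}$
simplices of each block.
\end{lemma}
\begin{proof}
Fix $z$. For each $w$ with $x\in T(z,w)$, fix a solution $\mu$ of
\eqref{equ:cycle}, and an index $l$ with $\mu_l\ge\frac1{3D}$. Such an index
exists by \eqref{equ:musum}. It suffices to show that $l$ and the entries
$w_i$, $i\ne l$, determine $w_l$.

Suppose that $x\in T(z,w')$ as well, where $w'$ differs from $w$ exactly in
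position $l$. Let $\mu'$ be the corresponding solution, and put
$\Delta_i:=\mu_i-\mu'_i$. Subtracting the two versions of
\eqref{equ:cycle}, we get:
\[
  \Delta_{i+1}=-w'_i\Delta_i-(w_i-w'_i)\mu_i ,
\]
where the last term vanishes unless $i=l$. We apply this relation $D$
times, starting at $i=a$. Since $D$ is even, the result is
\[
  \Delta_a=(w'_1\cdots w'_D)\,\Delta_a\pm\omega\,(w_l-w'_l)\,\mu_l ,
\]
where $\omega\ge1$ is a (possibly empty) product of entries of $w'$. By
\eqref{equ:cycle}, both $\mu_a$ and $\mu'_a$ lie in $[0,z_ax_a]$, so that
$|\Delta_a|\le Z\epsilon$. Moreover,
$0\le w'_1\cdots w'_D-1\le(1+N\tau)^D-1\le2DN\tau$. Hence
\[
  \frac{\tau}{3D}\le|w_l-w'_l|\,\mu_l\le2DN\tau Z\epsilon=\frac{2\tau}{7D},
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:interior}
If $x_i\ge\epsilon$ for all $i$, then at most $e^{O(r)}m^{k-1}$ blocks have
a simplex that contains $x$.
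\end{lemma}
\begin{proof}
Let $S$ be the set of those $z$ for which $\bB_z$ has such a simplex, and
consider the linear forms $\phi_z(y):=\sum_{i=1}^D(-1)^iz_iy_i$. Since $D$
is even, relations \eqref{equ:cycle} and \eqref{equ:musum} give, for all
$z\in S$:
\begin{equation}\label{equ:near}
  |\phi_z(x)|=\Bigl|\sum_{i=1}^D(-1)^i(1-w_i)\mu_i\Bigr|\le NZ\tau .
\end{equation}

We next move $x$ to an exact common zero of these forms. We may assume
that $S$ is nonempty. Choose a maximal linearly independent set among the
$\phi_z$, $z\in S$, and let $A$ be its $s\times D$ coefficient matrix. The
entries of $A$ are integers of absolute value at most $Z$. Choose $s$
columns that form a nonsingular matrix, and let $y$ be the solution of
$Ay=Ax$ supported on these columns. By Cramer's rule, \eqref{equ:near} and
\eqref{equ:params},
\[
  |y_i|\le s!\,Z^{s-1}\cdot NZ\tau\le D!\,NZ^D\tau=\epsilon/2 .
\]
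Thus $x^\star:=x-y$ has positive coordinates, and $\phi_z(x^\star)=0$ for
all $z\in S$. In other words, all $z\in S$ satisfy one linear equation,
whose coefficients $(-1)^ix^\star_i$ are nonzero. The claim now follows
from Lemma~\ref{lem:units} in the Appendix.
\end{proof}

There are $m^{D-1}\le N$ blocks. By Lemma~\ref{lem:boundary}, a point near
the boundary therefore lies in at most $DN^D$ simplices in total. Together
with Lemma~\ref{lem:interior}, this shows that no point lies in more than
\begin{equation}\label{equ:depth0}
  \Phi:=e^{C_0r}\,m^{k-1}N^D
\end{equation}
simplices, for a suitable positive constant $C_0=C_0(d)$.

\subsection{The optimal exponent}

\begin{theorem}\label{thm:tight}
Let $d\ge2$ and $\delta>0$. There are positive constants $C=C(d)$ and
$c=c(d,\delta)$ with the following property. For infinitely many $n$,
there are $n$ points of $\Z^d$ in general position, and a nonempty family
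of $\alpha n^{d+1}$ simplices spanned by them, such that no point lies in
more than
\[
  \alpha^{\lceil d/2\rceil+1-\delta}\,n^{d+1}
\]
of the closed simplices. We may in addition require either one of the
following:
\begin{enumerate}[(i)]
\item the coordinates are at most $n^C$ in absolute value, and
  $\alpha\le n^{-c/\log\log n}$;
\item the coordinates are at most $n^{(\log\log n)/c}$ in absolute value,
  and $\alpha\le n^{-1/(d+3)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $d$ is odd, then $d=D-1$, and we use the family above, with $n=n_0$.

If $d$ is even, then $d=D$. We place the family above in the hyperplane
$x_d=0$, add the $n_0$ apices $(j,0,\ldots,0,1)$, $1\le j\le n_0$, and join
every simplex to every apex. This gives $n=2n_0$ points and $n_0t_0$
pyramids. A point with $0\le x_d<1$ lies in a pyramid only if its central
projection from the apex lies in the base. It therefore lies in at most
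$n_0\Phi$ pyramids. A point with $x_d=1$ lies in a pyramid only if it is
the apex. It therefore lies in at most $t_0\le N^{D+1}\le n_0\Phi$
pyramids.

In both cases, \eqref{equ:counts} and $m\le M\le2^rm$ give
\begin{equation}\label{equ:alpha}
  e^{-O(r)}\,m^{-1}\le\alpha\le m^{-1}.
\end{equation}
By \eqref{equ:depth0} and \eqref{equ:alpha}, the number of simplices that
contain any one point, divided by $n^{d+1}$, is at most
\[
  \frac{\Phi}{n_0^D}\le e^{C_0r}\,m^{-(k+1)}\le e^{C_1r}\,\alpha^{k+1},
\]
where $C_1$ depends only on $d$. Fix $h\ge2$ with $\ln h\ge C_1/\delta$.
Then $e^{C_1r}\le m^\delta\le\alpha^{-\delta}$, which gives the required
bound. We let $r$ tend to infinity.

All coordinates are rationals whose numerators and denominators are at
most $\max\{3Z/\tau,n\}=(nZ)^{O(1)}$. By Lemma~\ref{lem:round} in the
Appendix, we may replace the points by integer points in general position,
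with coordinates bounded by $(nZ)^{O(1)}$, while keeping the bound on the
number of simplices through a point.

It remains to choose $N$. In the estimates below the constants may depend
on $h$. Since $p_r\le r^2$, we have $\log Z=O(r\log r)$. We also have
$r\le\log_2m\le\log_2n$.

For (i), take $N:=\max\{m^{D-1},Z\}$. Then $Z\le n$, so the coordinates are
at most $n^{C}$ with $C$ depending only on $d$. Moreover,
$\log n=O(r\log r)$, whence $\log m=\Omega(\log n/\log\log n)$. The bound on
$\alpha$ follows from \eqref{equ:alpha}.

For (ii), take $N:=m^{D-1}$. For large $r$ we have
$n\le2D\,2^rm^D\le m^{D+2}\le m^{d+3}$, so that $\alpha\le n^{-1/(d+3)}$.
Finally, $\log Z=O(\log n\log\log n)$ gives the bound on the coordinates.
\end{proof}

For these point sets, piercing all but $\frac\alpha2n^{d+1}$ of the spanned
simplices takes at least $\frac12\alpha^{-k+\delta}$ points. Hence the
exponent of $\gamma$ in Corollary~\ref{cor:pierce} is optimal as well. We
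conclude with the main result of the paper.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The least number $s$ for which there is a constant $C$ such
that
\[
  \depth(\tT)\ge\frac{\alpha^s\,n^{d+1}}{C\,L(\tT)^{C}}
\]
holds for every nonempty family $\tT$ of $\alpha n^{d+1}$ $d$-simplices on
$n$ points in $\R^d$ is $s=\lceil d/2\rceil+1$. This remains true if we
consider only integer points in general position with coordinates bounded
by $n^{C'}$, for a sufficiently large constant $C'=C'(d)$.
\end{theorem}
\begin{proof}
The value $s=k+1$ is admissible by Theorem~\ref{thm:lb}. Suppose that some
$s<k+1$ is admissible, and apply Theorem~\ref{thm:tight}(i) with
$\delta:=(k+1-s)/2$. By Lemma~\ref{lem:integer}, the resulting families
have precision $O(\log n)$. We get
$n^{c\delta/\log\log n}\le\alpha^{-\delta}\le C\,(O(\log n))^C$ for
infinitely many $n$, which is impossible.
\end{proof}

\appendix

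\section{Counting the solutions of the block equation}
\label{app:units}

We use the following theorem.

\begin{theorem}[Evertse, Schlickewei and Schmidt \cite{ess}]\label{thm:ess}
Let $K$ be a field of characteristic zero, let $G$ be a subgroup of
$(K^*)^s$ of finite rank $\varrho$, and let $a_1,\ldots,a_s\in K^*$. The
equation $a_1\xi_1+\cdots+a_s\xi_s=1$ has at most
$\exp\bigl((6s)^{3s}(\varrho+1)\bigr)$ solutions
$(\xi_1,\ldots,\xi_s)\in G$ for which no nonempty subsum of the left-hand
side vanishes.
\end{theorem}

\begin{lemma}\label{lem:units}
Let $D=2k$, $\Gamma$, $r$ and $m$ be as in Section~\ref{sec:tight}, and let
$b_1,\ldots,b_D$ be nonzero real numbers. The equation
$b_1z_1+\cdots+b_Dz_D=0$ has at most $e^{O(r)}m^{k-1}$ solutions
$z\in\Gamma^D$ with $z_1=1$.
\end{lemma}
\begin{proof}
For each solution, partition $\{1,\ldots,D\}$ into minimal nonempty sets
$A$ with $\sum_{i\in A}b_iz_i=0$. No single term vanishes, so every part
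has at least two elements, and there are at most $k$ parts. There are
$O(1)$ possible partitions, so we may fix one.

In each part $A$ let $i_A$ be the least index. The ratios $z_i/z_{i_A}$
satisfy
\[
  \sum_{i\in A\setminus\{i_A\}}\Bigl(-\frac{b_i}{b_{i_A}}\Bigr)\frac{z_i}{z_{i_A}}=1,
\]
and by the minimality of $A$ no nonempty subsum vanishes. These ratios lie
in the group generated by $p_1,\ldots,p_r$. Theorem~\ref{thm:ess}, with
$K=\R$, $s=|A|-1$ and $\varrho=sr$, leaves $e^{O(r)}$ possibilities for
them. It remains to choose the values $z_{i_A}$. The value $z_1$ is fixed,
and each of the at most $k-1$ others has at most $m$ choices.
\end{proof}

\section{Rounding to integer points in general position}
\label{app:round}

\begin{lemma}\label{lem:round}
Consider $n$ labeled points in $\R^d$ whose coordinates are rationals with
numerators and denominators of absolute value at most $V$, where $V\ge2$
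is an integer. Consider also a family of $(d+1)$-element sets of labels,
such that no point lies in more than $\Psi$ of their convex hulls. Then the
points can be replaced by $n$ points of $\Z^d$ in general position, with
coordinates of absolute value $(nV)^{O(1)}$, so that again no point lies in
more than $\Psi$ of the convex hulls.
\end{lemma}
\begin{proof}
Take any $d+1$ or fewer of the convex hulls, and minimize $\varrho$ subject
to the condition that some point $x$ is within $\ell_\infty$-distance
$\varrho$ of each of them. This is a linear program in $\varrho$, $x$ and
the coefficients of the convex combinations. It has $O(1)$ variables and
constraints. Its feasible region contains no line, so the optimum is
attained at a vertex. By Cramer's rule, the optimum is either zero or
greater than $V^{-C_2}$, for an integer $C_2=C_2(d)$.

Now move each point by at most $V^{-C_2}$ in the $\ell_\infty$-norm, and
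suppose that some $x$ lies in more than $\Psi$ of the new hulls. Then $x$
is within distance $V^{-C_2}$ of the corresponding old hulls. By the
previous paragraph, any $d+1$ or fewer of these old hulls intersect. By
Helly's theorem they all intersect, which is a contradiction. Every such
perturbation therefore preserves the bound $\Psi$.

Put $g:=n^d+1$ and $E:=gV^{C_2}$. Within distance $V^{-C_2}$ of each point
there is a $g\times\cdots\times g$ subgrid of $E^{-1}\Z^d$. We place the
points one at a time in their subgrids, avoiding the affine hulls of all
nonempty sets of at most $d$ points placed earlier. There are at most
$n^d$ such affine hulls. Each lies in a hyperplane, and so contains at most
$g^{d-1}$ points of the subgrid. Since $n^dg^{d-1}<g^d$, a free position
always exists. The resulting points are in general position, and scaling
by $E$ completes the proof.
\end{proof}

\end{document}
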